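\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\textit{#1.} }{\hfill$\Box$\medskip}

\def\S{{\bf S}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\LL{{\cal L}}
\def\CC{{\cal C}}
\def\dg{^{\circ}}

\begin{document}

\title{\textbf{Cyclic branched coverings of homogeneous links,
L-spaces and roots of Alexander polynomials}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that if the $n$-fold cyclic branched covering of a
homogeneous link is an L-space for a single $n\ge 6$, then all the
roots of its Alexander polynomial are real and positive. This
answers a question of Issa and Turner for homogeneous knots, and in
particular for all alternating knots. It also shows that no
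non-trivial positive knot has an L-space cyclic branched covering of
degree greater than five. The bound on the degree is sharp. The proof
presents the covering as a surgery on the six-fold covering of the
trefoil, and treats positive and negative crossings with two contact
structures of opposite signs.
\end{abstract}

\section{Introduction and preliminaries}

Cyclic branched coverings of knots are a standard testing ground for
the L-space conjecture \cite{BGW}, and much work has been devoted to
deciding which of them are L-spaces or have left-orderable
fundamental group (see \cite{Ba, BBG, Go, GL, Hu, IT, Pe, Te, Tu}).

Recall that a rational homology sphere $M$ is an {\it L-space\/} if
$\widehat{HF}(M)$ has rank $|H_1(M)|$. We denote by $\Sigma_n(L)$ the
$n$-fold cyclic covering of $\S^3$ branched over an oriented link
$L$. The following examples show the behaviours that occur:
\begin{itemize}
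\item[(i)] $\Sigma_2(L)$ is an L-space for every non-split
alternating link \cite{OS2};
\item[(ii)] for the trefoil, $\Sigma_n$ is an L-space exactly when
$n\le 5$ \cite{GL};
\item[(iii)] for a family of two-bridge knots containing the
figure-eight knot \cite{Pe, Te}, and for the pretzel knots
$P(3,-3,-2k-1)$ \cite{IT}, all the $\Sigma_n$ are L-spaces.
\end{itemize}

Issa and Turner \cite[Section 1]{IT} observed that the Alexander
polynomials of the knots in (iii) have only real positive roots, and
that their groups are bi-orderable. They asked whether these
properties hold more generally for knots all of whose cyclic branched
coverings are L-spaces.

The main known obstructions need some one-sidedness of the knot, such
as quasipositivity \cite{BBG} or a non-zero fractional Dehn twist
coefficient \cite{HeM}. The closest result to ours is due to Boileau,
Boyer and Gordon \cite[Theorem 1.1]{BBG}. If $K$ is a non-trivial
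strongly quasipositive knot and $\Sigma_n(K)$ is an L-space, they
bound $n$ in terms of the Alexander polynomial $\Delta_K$, and they
obtain $n\le5$ when $\Delta_K$ is monic.

We shall work with homogeneous links \cite{Cr}. The {\it Seifert
graph\/} $\Gamma$ of a connected diagram has a vertex for each
Seifert circle and a signed edge for each crossing. Each of its
blocks $B$ is a plane bipartite graph. It determines a surface $S_B$,
with a disc for each vertex and a half-twisted band for each edge;
the band of a positive edge is left-handed. The link bounds an
iterated Murasugi sum $S$ of the surfaces $S_B$ along the Seifert
discs. At each disc, the blocks on one side of the Seifert circle are
summed in front and the others behind, and blocks on the same side do
not interleave. Front and back can be exchanged at any disc without
changing the link. The diagram, and the link, are {\it homogeneous\/}
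if the edges of each block have a common sign. Alternating links and
positive links are homogeneous.

In this paper we prove that if $L$ is homogeneous and $\Sigma_n(L)$
is an L-space for some $n\ge 6$, then the intersection form of $S$
vanishes on the part of $H_1(S)$ carried by the positive blocks, and
on the part carried by the negative ones (Theorem \ref{main}). It
follows that all the roots of $\Delta_L$ are real and positive
(Corollary \ref{roots}). This answers the first question above for
homogeneous knots, and the second for fibred homogeneous knots. It
also replaces the bound of \cite{BBG} by $n\le 5$ for all positive
knots (Corollary \ref{positive}).

Our set-up loosely resembles that of Cattabriga and Mulazzani
\cite{CM}. They describe a strongly-cyclic branched covering by
lifting a genus one decomposition, encoded by Dehn twists of a
punctured torus, so that one attaching curve gives $n$ cyclically
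permuted ones. We lift instead a genus one piece of a Seifert
surface, and each further band gives $n$ cyclically permuted arcs. In
Section 2 we construct two contact structures on the six-fold
covering of the trefoil. In Section 3 we make the lifts of the
positive bands Legendrian for one of them, and the lifts of the
negative bands Legendrian for the other. In Section 4 we find the
genus one piece in a homogeneous diagram.

\medskip

Contact structures are positive unless otherwise stated, so that
their planes turn in the left-handed sense along Legendrian arcs. The
{\it ribbon\/} of a Legendrian graph is a thin surface which has the
graph as a spine and is tangent to the contact planes along it. We
also call ribbon any surface, possibly disconnected, isotopic to such
a surface. We use the following known results.
\begin{itemize}
\item[(A)] An L-space cannot split a closed symplectic 4-manifold
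into two pieces which both have $b_2^+>0$ (\cite{OS1}; see also
\cite[Theorem 1.2]{Mu}).
\item[(B)] A weakly convex symplectic boundary stays weakly convex
after attaching a {\it Weinstein handle\/}, that is, a 2-handle along
a Legendrian knot with framing one less than the contact framing
\cite{EH}. Every weakly convex boundary component can be capped off
symplectically \cite{El}.
\item[(C)] Let a graph on a closed convex surface have no vertices of
valence one and be transverse to the dividing set. If every
complementary region of the graph meets the dividing set, then the
graph is a union of leaves of a singular foliation with the same
dividing set, and it can be made Legendrian
\cite{Gi}, \cite[Theorem 3.7]{Ho}. Consequently a ribbon is, after an
isotopy, the ribbon of any prescribed spine. Also, homologically
non-trivial simple closed curves on distinct parallel copies of a
ribbon can be made Legendrian, with contact framing equal to the
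surface framing. A Legendrian graph has a standard contact
neighbourhood, determined by its ribbon.
\item[(D)] The ribbons in $(\S^3,\xi_{std})$ are exactly the {\it
quasipositive\/} surfaces \cite{BI}; we call their mirror images {\it
quasinegative\/}. Murasugi sums of quasipositive surfaces are
quasipositive \cite{Ru}. A surface given by Seifert's algorithm is
quasipositive if and only if the sum of the signs is positive on
every cycle of its Seifert graph \cite[Theorem B]{FLL}.
\end{itemize}

Let $h$ be a band attached coherently to an oriented link. A {\it
positive cross disc\/} of $h$ is a small disc $\delta$ containing the
core of $h$, such that the link meets $\delta\times[-1,1]$ in two
vertical strands with the same orientation, and the band move inserts
a positive crossing between them. It is determined by the condition
that $h$ makes a left-handed half twist with respect to it. Negative
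cross discs are defined by mirroring. In the $n$-fold branched
covering, $\delta$ lifts to a surface $\tilde\delta$, whose spine has
two vertices and $n$ edges.
\begin{itemize}
\item[(E)] A positive half twist of $\delta$ lifts to the product of
the right-handed Dehn twists along the $n-1$ cycles of $\tilde\delta$
formed by consecutive edges \cite[Lemma 3.1]{HKP}. So the band move
changes the covering by surgery on these cycles, placed on parallel
copies of $\tilde\delta$. The framings, relative to $\tilde\delta$,
are $-1$ for a positive cross disc and $+1$ for a negative one.
\end{itemize}

\begin{proposition} \label{bands}
Let $F$ be a ribbon in a contact manifold, obtained from a subsurface
$F_0$ by attaching bands. After an isotopy, $F_0$ is the ribbon of a
Legendrian graph, $\partial F_0$ is transverse, the cores of the
bands are Legendrian, and along them the contact planes are tangent
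to the positive cross discs.
\end{proposition}
\begin{proof}
By (C) we can choose a Legendrian spine of $F$ made of a spine of
$F_0$ and the extended cores. Near a core take coordinates in which
$\xi=\ker(dz+x\,dy)$, the core is $\{|x|\le1,\ y=z=0\}$ and $F$ is
$\{z=-2xy\}$. The arcs $x=\pm1$ of $\partial F_0$ are positively
transverse. In the planes normal to the core, $\xi$ has slope $-x$
and $F$ has slope $-2x$. So the band passes once through $\xi$,
turning in the same sense as $\xi$. When the two arcs are
straightened to be vertical, this is a left-handed half twist.
\end{proof}

\section{The six-fold covering of the trefoil and its contact structures}

Let $f=x^2+y^3$ on the unit sphere of ${\mathbb C}^2$. Then
$K_0=\{f=0\}$ is the positive trefoil and $T=\{f\in[0,\infty)\}$ is
its fibre surface. The circle acts by
$R_\theta(x,y)=(e^{3i\theta}x,e^{2i\theta}y)$, and $R_{60\dg}$
preserves $T$. The {\it front\/} of $T$ is the side towards which the
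action moves it. We parametrize $K_0$ by
$k(\theta)=R_\theta(ix_0,y_0)$, with $x_0,y_0>0$.

The sphere $\Pi=\{{\rm Re}\,x=0\}$ meets $T$ in three arcs $e_j$,
$j=0,\pm1$. On $e_j$ we have $\arg y=j\cdot120\dg$, and its ends are
$k(j\cdot60\dg)$ and $k(j\cdot60\dg+180\dg)$. These arcs cut $T$ into
two {\it hexagons\/}, with centres $(\pm1,0)$. Cutting along
$e_{\pm1}$ only, we get an {\it octagon\/}. The sides of these
polygons that lie on $K_0$ are called {\it free\/}. The free sides of
the octagon are $I_0,\ldots,I_3$, where $k(m\cdot90\dg)\in I_m$. The
two copies of $e_{-1}$ join $I_0$ to $I_1$ and $I_2$ to $I_3$. The
two copies of $e_1$ join $I_1$ to $I_2$ and $I_3$ to $I_0$.

The theta graph $\Theta=\{x^2,y^3\in[0,\infty)\}$ is a spine of $T$,
with one edge $b_j$ crossing each $e_j$. Its three cycles are cores
of positive Hopf bands. The surface $T$ is the plumbing of the Hopf
bands $A_{\pm1}$, with cores $b_0\cup b_{\pm1}$ and cocores
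$e_{\pm1}$. In this plumbing {\it $A_1$ lies in front of $A_{-1}$\/}.
Indeed, for small $s>0$ the curve $R_s(b_0\cup b_1)$ bounds the disc
$$\{x\in e^{3is}\R,\ \ 2s\le\arg y\le 120\dg+2s\},$$
which misses $b_0\cup b_{-1}$.

Let $Q$ be the pair of pants obtained from $\Pi$ by removing small
discs around the three arcs $e_j$. The graph
$\Theta'=R_{30\dg}\Theta$ is a spine of $Q$.

\medskip

Now let $Y=\Sigma_6(K_0)=\{(x,y,z):z^6=f(x,y)\}$. The action lifts to
a free action with weight one on $z$. The quotient is a torus $E$,
and the branch locus $V=\{z=0\}$ is the fibre over a point $o$. Put
$t=\arg z$. The level sets $P_t$ are the pages of the lifted open
book, and the interior of each projects diffeomorphically onto
$E-\{o\}$. We identify $T$ with $P_0$, and regard its subsets also as
subsets of $E$. For $X\subset T$ put $X_t=R_tX\subset P_t$. Then the
six lifts of $R_sX\subset\S^3$ are
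\begin{equation}\label{lifts}
(R_{-m\cdot60\dg}X)_{s+m\cdot60\dg},\qquad m=0,\ldots,5.
\end{equation}

Near $V$ we use the coordinates $\theta=\arg(x/y)-90\dg$ and
$re^{i\varphi}=ze^{-i\theta}$. The action translates $\theta$, we
have $t=\theta+\varphi$, and $Y$ is oriented by $d\theta\wedge
dr\wedge d\varphi$. Define a connection form $\eta$ by $\eta=dt$ away
from $V$, and by
$$\eta=d\theta+g(r)\,d\varphi$$
near $V$, where $g$ vanishes near $0$ and increases to $1$. Then
$\int_Ed\eta=2\pi$.

For each $\theta\in15\dg\Z-60\dg\Z$ choose a {\it leg\/}
$\lambda(\theta)\subset T$, that is, an arc joining $k(\theta)$ to
the centre of its hexagon. We take the legs radial where $g\neq1$,
with $\lambda(\theta+60\dg)=R_{60\dg}\lambda(\theta)$, and with
interiors disjoint from each other, from $\Theta$ and from the $e_j$.
Let $\Upsilon$ be the union of $\Theta$, of $e_0$ and of the legs.
Every $\Upsilon_t$ is tangent to $\ker\eta$.

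In $E$ the arc $e_1$ closes up to an essential simple curve through
$o$. Take a thin annulus around it, whose boundary crosses each leg
once, each half of $e_0$ once and $b_1$ twice, and misses $b_0$ and
$b_{-1}$. Choose oriented coordinates $(p,q)\in(\R/\Z)^2$ on $E$ in
which this annulus is $\{u\ge0\}$, where $u=\cos2\pi p$. Let $\eta'$
be a connection form with $d\eta'=2\pi\,dp\wedge dq$, and put
$$\alpha_+=dp+\eta',\qquad
\alpha_-=dp+u\,\eta'-2\sin(2\pi p)\,dq .$$
These are invariant forms of the kind studied by Lutz \cite{Lu}. With
${\rm vol}=\eta'\wedge dp\wedge dq$ we have
$$\alpha_+\wedge d\alpha_+=2\pi\,{\rm vol},\qquad
\alpha_-\wedge d\alpha_-=2\pi(u^2-2)\,{\rm vol}.$$
So $\xi_+=\ker\alpha_+$ is a contact structure on $Y$, and
$\xi_-=\ker\alpha_-$ is a contact structure on $-Y$. The Reeb flow of
$\alpha_+$ is the circle action, hence $\xi_+$ is supported by the
lifted open book.

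We call a framed link in a contact manifold {\it admissible\/} if its
surgery trace can be obtained, up to a diffeomorphism fixing the
incoming boundary, by successively attaching Weinstein handles and
blowing up. This depends only on the isotopy classes of the link and
of the contact structure.

\begin{proposition} \label{twosided}
Let $\LL_+$ and $\LL_-$ be disjoint framed links in $Y$, admissible
in $(Y,\xi_+)$ and in $(-Y,\xi_-)$ respectively. Then the manifold
obtained by surgery on $\LL_+\cup\LL_-$ is not an L-space.
\end{proposition}
\begin{proof}
The form $\Omega=dq\wedge\eta'$ is closed, and
$\alpha_\pm\wedge\Omega={\rm vol}$. Hence, as in \cite{ET}, the form
$ds\wedge dp+\Omega$ is symplectic on $[-1,1]\times Y$, and the
boundary components $(Y,\xi_+)$ and $(-Y,\xi_-)$ are weakly convex
(the latter co-oriented by $-\alpha_-$). Attach 2-handles along
$\{1\}\times\LL_+$ and $\{-1\}\times\LL_-$. By (B), the resulting
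manifold $W$ is symplectic with weakly convex boundary.

Take a function $Y\to[-1,1]$ equal to $\pm1$ on a tubular
neighbourhood of $\LL_\pm$. Its graph over the exterior of the two
links, together with the solid tori that the handles contribute to
$\partial W$, is a copy of the surgered manifold. Pushed into the
interior, this copy separates the two boundary components of $W$.

On each boundary component attach one more Weinstein handle, along a
knot with $tb\ge2$ in a Darboux ball, and then cap off. Both sides
now contain a surface of positive square, and (A) applies.
\end{proof}

No assumption is made on how $\LL_+$ and $\LL_-$ link each other.
This is what will allow us to treat the two signs of crossings
separately.

\begin{proposition} \label{legendrian}
After an isotopy of $\xi_-$, all the graphs $\Upsilon_t$ are
Legendrian, and $\xi_-$ is tangent to $P_t$ at their interior
vertices and transverse to $V$. In the orientation of $-Y$, and with
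respect to $P_t$, the planes of $\xi_-$ make
\begin{itemize}
\item[(i)] a left-handed quarter turn along each leg and each half of
$e_0$;
\item[(ii)] a left-handed full turn along $b_1$, and no turn along
$b_0$ and $b_{-1}$.
\end{itemize}
\end{proposition}
\begin{proof}
Every component of $E-\Upsilon$ is adjacent to a leg, so it meets
$\{u=0\}$. By (C), $\Upsilon$ is a union of leaves of a singular
foliation divided by $\{u=0\}$. Such a foliation is defined by a
1-form $\beta$ with $u\,d\beta+\beta\wedge du<0$ \cite{Gi}. For
$\alpha=c\beta+u\eta$ we have
$$\alpha\wedge d\alpha=
\eta\wedge\bigl(c\,(u\,d\beta+\beta\wedge du)+u^2d\eta\bigr),$$
which is negative for a large constant $c$. This expression is affine
in $c\beta$, and $\alpha_--u\eta$ is also pulled back from $E$. So
the segment from $\alpha$ to $\alpha_-$ consists of contact forms,
and $\ker\alpha$ is isotopic to $\xi_-$ by Gray's theorem.

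Both $\beta$ and $\eta$ vanish on $\Upsilon_t$, and $\beta$ is zero
at the vertices. Along an edge, $\ker\alpha$ contains the direction
of the fibres exactly where $u=0$. Each such point contributes a half
turn with respect to $\ker\eta$, left-handed in $-Y$. Away from $V$
the pages are tangent to $\ker\eta$, and this proves (ii).

For (i), orient the arc away from $V$ and extend $r$ to a parameter
along it. Let $\nu$ be a covector field of $E$ along the arc which
annihilates it, with $dr\wedge\nu>0$. Along the arc
$\alpha=\mu\nu+u\eta$ for some function $\mu$. Where $u$ passes from
positive to negative values, the inequality $\beta\wedge du<0$ gives
$\mu<0$. So the direction of $\alpha$ moves from $\eta$ through
$-\nu$ to $-\eta$. The page is the kernel of
$dt=\eta+(1-g)\,d\varphi$, whose direction moves from $\nu$ to
$\eta$. This is a quarter turn in the same sense as the half turn of
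$\alpha$, and (i) follows.
\end{proof}

From now on $\xi_-$ is as in Proposition \ref{legendrian}.

\section{Cyclic branched coverings of surfaces containing a trefoil}

In the next statement, a Murasugi summand along a polygon of $T$
consists of the polygon and of some bands. The bands have their feet
on the free sides and lie in a thin collar of the polygon, in front
or behind.

\begin{theorem} \label{criterion}
Let $F\subset\S^3$ be a Seifert surface obtained by attaching
disjoint bands to $T$. Divide the bands into two families, and let
$F_+$ and $F_-$ be the unions of $T$ with each family. Let $O$ be a
link disjoint from $F$. Suppose that:
\begin{itemize}
\item[(a)] $F_+$ is quasipositive;
\item[(b)] $F_-$ is a Murasugi sum of $T$ with quasinegative
surfaces, in one of the following two ways:
\begin{itemize}
\item[(I)] there is one summand in front of each hexagon;
\item[(II)] there are four summands along the octagon: two in front,
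with feet in $I_0\cup I_1$ and in $I_2\cup I_3$, and two behind, with
feet in $I_1\cup I_2$ and in $I_3\cup I_0$;
\end{itemize}
\item[(c)] $O$ is isotopic in $\S^3-F_-$ to a union of disjoint
boundary-parallel curves of $Q$, and in case (II) each of them is
parallel to the component of $\partial Q$ around $e_1$ or $e_{-1}$.
\end{itemize}
Let $L\subset\S^3$ be the image of $\partial F$ after $+1$-surgery on
all the components of the unlink $O$. Then $\Sigma_n(L)$ is not an
L-space for any $n\ge6$.
\end{theorem}
\begin{proof}
We present $\Sigma_n(L)$ as in Proposition \ref{twosided}.

\smallskip
{\it Step 1: the surgery presentation.} The monodromy $\phi$ of $K_0$
is a product of two right-handed Dehn twists, and $\Sigma_n(K_0)$ has
the open book $(T,\phi^n)$. So $\Sigma_n(K_0)$ is obtained from $Y$
by surgery on a link $\CC$ of $2(n-6)$ non-separating curves on pages
close to $P_0$, with framing $-1$ relative to the pages. The $n$
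lifts of $T$ correspond to the five pages $P_{m\cdot60\dg}$,
$m=1,\ldots,5$, and to $n-5$ parallel copies of $P_0$. These pages
cut $Y$ into six thick slabs and $n-6$ thin ones, and $\CC$ lies in
the interior of the thin slabs.

After an ambient isotopy, $F_-$ and $O$ lie in a very thin
neighbourhood of $T$, with $O\subset\Pi$. The preimage of this
neighbourhood in $\Sigma_n(K_0)$ is identified with a neighbourhood
in $Y-\CC$ of the $n$ pages above.

Use positive cross discs for the bands of $F_+$ and negative cross
discs for the bands of $F_-$. Let $\LL_+$ consist of $\CC$ and of the
curves given by (E) for the bands of $F_+$. By general position, the
latter can be regarded as curves in $Y-\CC$. Let $\LL_-$ consist of
the lifts of $O$ and of the curves given by (E) for the bands of
$F_-$. Then $\Sigma_n(L)$ is the result of surgery on
$\LL_+\cup\LL_-\subset Y$.

\smallskip
{\it Step 2: $\LL_+$ is admissible.} The link $\CC$ can be made
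Legendrian on the pages. Legendrian surgery on it gives the contact
structure supported by $(T,\phi^n)$, which is unique up to isotopy
\cite{Gi2}.

By (a) and (D), we can apply Proposition \ref{bands} to $T\subset
F_+$ in $(\S^3,\xi_{std})$. Then $K_0$ is transverse, with
self-linking number $-\chi(T)=1$. Positive torus knots are
transversely simple \cite{Et}, so $K_0$ is the binding of a
supporting open book. Hence the branched covering contact structure
on $\Sigma_n(K_0)$ is also supported by $(T,\phi^n)$. Taking the
cores of the bands radial near $K_0$, their lifts are Legendrian for
this structure, and the lifted cross discs are their ribbons. By (C)
and (E), the remaining components of $\LL_+$ give Weinstein handles.

\smallskip
In the rest of the proof we work in $(-Y,\xi_-)$ and disregard
$\LL_+$. In this orientation, each component of $\LL_-$ has framing
$-1$ relative to the lift of $\Pi$, or of a cross disc, on which it
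lies.

\smallskip
{\it Step 3: the lifts of $O$.} A thin slab is a product $T\times I$,
in which the two bounding copies of $T$ correspond by the identity.
The lifts of $O$ in it lie on the product discs $e_j\times I$. By
(c), the discs involved miss the lifts of the summands. So these
lifts form a split unlink with framings $-1$, and they contribute
blow-ups.

In a thick slab the lifts of $O$ lie on a lift of $Q$, which we
shrink towards its spine, the lift of $\Theta'$. By (\ref{lifts})
this spine is $\Theta_t$, with $t\equiv30\dg$ mod $60\dg$, so it is
Legendrian. Its three cycles are cores of Hopf bands in $P_t$, and
their page framings relative to $Q$ are $+1$ in $-Y$. By Proposition
\ref{legendrian}(ii), their contact framings relative to $Q$ are $+1$
for $b_0\cup b_{-1}$ and $0$ for the other two.

We correct the first cycle by a vertex twist (compare \cite{LO}). In
a Darboux chart at a vertex, arrange the front projection so that
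$b_0$ and $b_{-1}$ leave to the right and $b_1$ leaves to the left.
Replace it by the front in which $b_0$ and $b_{-1}$ leave in the
opposite order and then cross once. The new Legendrian graph is
isotopic to the old one as a spatial graph. The contact framing of
$b_0\cup b_{-1}$ drops by one, and the other two are unchanged.

Two surfaces with the same theta graph as a spine differ, up to
isotopy, by twists along the three edges, and these twists are
determined by the framings of the three cycles. Hence the lift of $Q$
is isotopic to the ribbon of the new graph.

\smallskip
{\it Step 4: Legendrian graphs that carry the summands.} To each
polygon $D$ in (b) we associate a graph $\Lambda_D\subset Y$. It is a
union of stars, each lying in a page. Their leaves lie on $V$, at one
fixed point of each free side, which we call a {\it pole\/}.

In case (I), $\Lambda_D$ is the union of the six lifts of the tripod
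formed by the legs $\lambda(\theta)\subset D$ with
$\theta\equiv30\dg$ mod $60\dg$.

In case (II), the poles are the four points $k(m\cdot90\dg)$.
Consider in $\S^3$ the arcs
$$\begin{array}{ll}
R_{15\dg}\bigl(\lambda(-15\dg)\cup\lambda(75\dg)\bigr),&
R_{15\dg}\bigl(\lambda(165\dg)\cup\lambda(255\dg)\bigr),\\[3pt]
R_{-15\dg}\bigl(\lambda(105\dg)\cup\lambda(195\dg)\bigr),&
R_{-15\dg}\bigl(\lambda(285\dg)\cup\lambda(15\dg)\bigr).
\end{array}$$
The first two are chords of the octagon pushed to the front, and they
join the poles in $I_0,I_1$ and in $I_2,I_3$. The last two are chords
pushed behind, and they join the poles in $I_1,I_2$ and in $I_3,I_0$.
So they are placed like the four summands. Let $\Lambda_D$ consist of
their lifts to the pages $P_{m\cdot60\dg\pm15\dg}$, $m=1,\ldots,5$,
and of the four-armed star
$$e_0\cup b_0\cup\lambda(90\dg)\cup\lambda(270\dg)\subset P_0,$$
centred at $e_0\cap b_0$.

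In both cases the graphs $\Lambda_D$ are disjoint from each other and
from the lifts of $\Theta'$. By (\ref{lifts}) and Proposition
\ref{legendrian} they are Legendrian, and along each arm $\xi_-$
makes a left-handed quarter turn with respect to the page.

\smallskip
{\it Step 5: the bands of $F_-$.} As a model, take
$(\S^3,\xi_{std})$ with coordinates $(w_1,w_2)$, binding $\{w_2=0\}$
and pages $\{\arg w_2={\rm const}\}$. The {\it radial arcs\/}, on
which both arguments are constant, are Legendrian. Along each of them
$\xi_{std}$ makes a left-handed quarter turn with respect to the
page.

The model is its own six-fold covering branched over the binding. So,
identifying $D$ with the page $\{\arg w_2=0\}$, we can identify the
preimage in $-Y$ of a neighbourhood of $D$ with a subset of the
model, preserving the orientation, the pages and the free sides.
After moving distinct stars to distinct pages, $\Lambda_D$
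corresponds up to isotopy to a union $\Lambda^0$ of radial arcs. By
Step 4 the contact framings correspond. By (C), the embedding in $-Y$
of a small neighbourhood $N$ of $\Lambda^0$ is therefore isotopic to
a contact embedding, with image close to $\Lambda_D$. It remains to
realize the lifted cross discs as ribbons in $N$.

Let $G$ be a summand along $D$. In the reversed orientation $G$ is
quasipositive, and the cross discs that we use are positive. By
Proposition \ref{bands}, $G$ is the ribbon of a Legendrian wedge of
circles, with $D$ as the disc around the vertex. Put the vertex at
$(0,1)$. Near it, we can arrange that the edges lie in the sphere
$\{w_2\in\R\}$, with any prescribed constant values of $\arg w_1$ in
the correct cyclic order. We prescribe values close to those of the
poles, and such that the feet of all the summands occur in their
given order along each free side. We take $D$ to be a very small
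round cap of this sphere.

For $\tau<0$, the contactomorphisms
$$(w_1,w_2)\longmapsto
\left(\frac{w_1}{\cosh\tau+w_2\sinh\tau},\
\frac{w_2\cosh\tau+\sinh\tau}{\cosh\tau+w_2\sinh\tau}\right)$$
push away from $(0,1)$ and towards $(0,-1)$. They preserve the sphere
$\{w_2\in\R\}$, and $\arg w_1$ on it. Apply the one which takes $D$
to the page $\{\arg w_2=0\}$. Each core now consists of two radial
segments in the opposite page and of a part that is arbitrarily close
to $(0,-1)$.

The rotations of $w_2$ are contactomorphisms fixing the binding
pointwise. Up to isotopy, the lifts of the cores are $n$ rotated
copies of these arcs. For $m=1,\ldots,5$, we put one copy close to
the star of $\Lambda^0$ that corresponds to $G$ at the $m$-th level.
We put the other $n-5$ copies close to the star that comes from
$P_0$. This star has an arm to every pole, so the copies of the
different summands can be put near it in any required order.

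The lifted cores now form disjoint Legendrian graphs in $N$, whose
ribbons are the lifted cross discs. Together with Step 3, this shows
that the six lifts of $Q$ and all the lifted cross discs of $F_-$ are
simultaneously ribbons in $(-Y,\xi_-)$. By (C), $\LL_-$ is
admissible, and Proposition \ref{twosided} completes the proof.
\end{proof}

\section{Homogeneous links and their Alexander polynomials}

A positive block need not contain the fibre surface of the trefoil,
because its cycles may be too twisted. We first show how to remove
twists without losing quasipositivity.

Let $B$ be a positive block, and let $\Xi\subset B$ be a cycle or a
theta graph. We call a set $J$ of pairwise disjoint edges of $\Xi$
{\it removable\/} if their ends have valence two in $\Xi$, some
vertex of $\Xi$ is not such an end, and no cycle of $B$ of length at
least four has half of its edges in $J$.

\begin{proposition} \label{untwist}
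Let $J$ be removable. There are disjoint discs $U_e\subset\S^3$,
$e\in J$, with boundaries disjoint from $S_B$ and meeting $S_B$ only
in cocores of bands, and there is a spanning subgraph $\Xi'$ of $B$
which collapses onto $\Xi$, such that:
\begin{itemize}
\item[(i)] the only edge of $\Xi'$ whose band meets $U_e$ is $e$;
\item[(ii)] a right-handed full twist along each $U_e$ turns $S_B$
into a quasipositive surface.
\end{itemize}
\end{proposition}
\begin{proof}
Let $e=xy\in J$. The graph $\Xi-\{x,y\}$ is connected and non-empty.
So it lies in one complementary region, in the sphere, of the set of
all the edges joining $x$ and $y$. Let $N_e$ be the part of $B$
outside this region. The subgraphs $N_e$ are pairwise disjoint, and
$N_e$ meets the rest of $B$ only at $x$ and $y$. The edges of $N_e$
at $x$ are consecutive, and we let $U_e$ cut exactly their bands.

Since $B-x$ is connected, every vertex of $N_e-x$ is joined to $y$
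within $N_e-x$. So $B$ stays connected when we delete, for every $e$,
the edges of $N_e$ at $x$ other than $e$. Choosing $\Xi'$ in the
remaining graph gives (i).

Slide $U_e$ onto the Seifert disc of $x$. This shows that the twisted
surface is the surface of the plane bipartite graph $B'$ obtained as
follows: the edges of $N_e$ at $x$ are moved to a new vertex $x'$,
and $x'$ is joined to $x$ by a path of two negative edges.

Consider a cycle of $B'$ which uses $m\ge1$ of these paths. After
each of them it crosses $N_e$ from $x'$ to $y$. Replacing each of
these passages from $x$ to $y$ by $e$, we get a cycle $C$ of $B$ with
at least $m$ edges in $J$. Its length is at least four, because all
the edges parallel to $e$ lie in $N_e$. Since $J$ is removable,
$|C|>2m$. The sum of the signs on the original cycle is at least
$|C|-2m$, so (ii) follows from (D).
\end{proof}

An {\it odd theta\/} in $B$ is a union of three internally disjoint
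paths of odd length with the same two ends. Since $B$ is bipartite, a
theta graph is odd exactly when its branch vertices have different
colours.

\begin{proposition} \label{theta}
If the intersection form of $S_B$ is not zero, then $B$ contains an
odd theta. In an odd theta $\Xi$ with the least number of edges, the
set $J$ of the edges in even position along the three paths is
removable.
\end{proposition}
\begin{proof}
The boundaries of the faces of $B$ generate $H_1(S_B)$. Let $C,C'$ be
two of them. Orient $C'$, and give each of its edges the sign $+1$ or
$-1$ according to the colour of its initial vertex. Because of the
half twists, $\pm\,C\cdot C'$ is the sum of these signs over the
common edges. Suppose that $C$ and $C'$ meet and that $B$ has no odd
theta. Then each arc of $C'-C$ has even length, so the signs add up
to zero on it. They also add up to zero on $C'$. Hence
$C\cdot C'=0$, which proves the first statement.

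Let $\Xi=\gamma_1\cup\gamma_2\cup\gamma_3$ be minimal, with branch
vertices $v$ and $w$. The edges of $J$ cover exactly the interior
vertices of the paths. Suppose that a cycle $C$ of length at least
four has half of its edges in $J$. Then its edges are alternately in
$J$ and outside $J$, and all its vertices are interior ones. By
minimality, no edge joins two non-consecutive interior vertices of
the same path. So $C$ contains at least two disjoint edges which join
different paths.

Let $ab$ be such an edge, say between $\gamma_1$ and $\gamma_2$. Then
$\gamma_1\cup\gamma_2\cup ab$ is an odd theta, so $\gamma_3$ is a
single edge. In particular, all such edges join $\gamma_1$ to
$\gamma_2$. Name the ends so that $a$ has the colour of $w$. Deleting
from $\Xi\cup ab$ the segment from $b$ to $w$, we get an odd theta
with branch vertices $v$ and $a$. So this segment is a single edge.
In the same way, the segment from $v$ to $a$ is a single edge.

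Thus $ab$ joins the first interior vertex of one path to the last
interior vertex of the other. There are only two such pairs of
vertices, and $C$ must use both. These two edges and $\gamma_3$ are
three pairwise crossing chords of the cycle $\gamma_1\cup\gamma_2$.
So $B$ contains a subdivision of $K_{3,3}$, which contradicts its
planarity.
\end{proof}

For a connected homogeneous diagram, write $H_1(S)=H_+\oplus H_-$,
where $H_\pm$ is spanned by the cycles of the blocks of sign $\pm$.

\begin{theorem} \label{main}
Let $L$ be a link with a connected homogeneous diagram. If
$\Sigma_n(L)$ is an L-space for some $n\ge6$, then the intersection
form of $S$ vanishes on $H_+$ and on $H_-$.
\end{theorem}
\begin{proof}
Suppose not. Up to mirroring, the form is not zero on $H_+$. Then one
of two cases occurs.

(I) The form is not zero on some positive block. Take $\Xi$ and $J$
as in Proposition \ref{theta}.

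(II) Two cycles $C_1,C_2$ in different positive blocks have non-zero
intersection number. They meet at a single vertex $v$, where their
edges alternate, so the two blocks lie on opposite sides of this
Seifert circle. We put the block of $C_1$ in front. Choose each $C_i$
shortest among the cycles with the same two edges at $v$. If
$C_i=v\,x_1\cdots x_{2l-1}$, let
$J_i=\{x_1x_2,x_3x_4,\ldots,x_{2l-3}x_{2l-2}\}$. No edge joins two
non-consecutive vertices $x_j$, so $J_i$ is removable. Put
$\Xi=C_1\cup C_2$ and $J=J_1\cup J_2$.

Apply Proposition \ref{untwist} to the one or two blocks involved.
Shrinking the adjacent Murasugi summands towards the Seifert discs,
we can assume that the discs $U_e$ are disjoint and meet $S$ only in
the stated cocores. Let $F$ be the result of the right-handed twists
on $S$, and let $O$ be the union of the circles $\partial U_e$. Then
$+1$-surgery on $O$ takes $\partial F$ back to $L$.

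In case (I), each path of $\Xi$ now carries a single left-handed half
twist. In case (II), each $C_i$ is now the core of a positive Hopf
band. So in both cases the part of $F$ over $\Xi$ is a copy of $T$.
In case (I), the arcs $e_j$ are cocores of one edge of each path. In
case (II), we identify the annuli over $C_1$ and $C_2$ with $A_1$ and
$A_{-1}$, and the arcs $e_1$ and $e_{-1}$ are cocores of one edge of
each.

Extend the subgraphs $\Xi'$ to a spanning subgraph $\Gamma_0$ of
$\Gamma$ which collapses onto $\Xi$. The part of $F$ over $\Gamma_0$
is still isotopic to $T$. The other edges of $\Gamma$ are bands
attached to it, and we divide them into two families by their sign.
We check the hypotheses of Theorem \ref{criterion}.

The surface $F_+$ is an iterated Murasugi sum of the twisted block
surfaces, of the other positive block surfaces and of discs. So (a)
follows from Proposition \ref{untwist}(ii) and (D).

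Let $\Gamma_-$ be the graph underlying $F_-$. Each of its cycles lies
in $\Xi$ or in a negative block. So, after removing the edges of
$\Xi$, it has exactly one component for each vertex $x$ of $\Xi$. The
surface $G_x$ over this component is a Murasugi sum of negative block
surfaces and of discs, hence it is quasinegative. Suppose that all
the edges of $\Xi$ at $x$ lie on one side of the Seifert circle. They
do not interleave with the other blocks of $\Gamma_-$ on that side,
so $\Xi$ can be put last in the order of summation. Then the whole of
$G_x$ is a summand on one side of $T$, and we are free to choose
which side.

In case (I), we put every $G_x$ in front. The summands along the same
hexagon are attached along disjoint discs, and together they form one
quasinegative summand. This is (b)(I).

In case (II), we put $G_x$ behind for $x\in C_1-v$ and in front for
$x\in C_2-v$. At $v$, the blocks of $\Gamma_-$ on the side of $C_1$
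do not interleave with $C_1$. So they form two summands in front of
$T$, one on each side of $C_1$. The feet of each lie on the two free
sides adjacent to one copy of $e_{-1}$. The same holds for the feet
of $G_x$ when $x\in C_2-v$. Symmetrically, each summand behind has
its feet on the two free sides adjacent to one copy of $e_1$.
Grouping the summands according to these four copies, we get (b)(II).

Finally, by Proposition \ref{untwist}(i), the disc $U_e$ meets $F_-$
only in the cocore of $e$. So the components of $O$ are meridians of
the bands of $T$, on the boundary of a regular neighbourhood of $T$
which contains the summands. Sliding them along this boundary to the
arcs $e_j$, we get (c).

By Theorem \ref{criterion}, $\Sigma_n(L)$ is not an L-space, a
contradiction.
\end{proof}

The linear algebra in the next proof is of a kind used by Hirasawa
and Murasugi \cite{HM} to study links with real Alexander roots.

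\begin{corollary} \label{roots}
Let $L$ be a homogeneous link, for example an alternating knot. If
$\Sigma_n(L)$ is an L-space for some $n\ge6$, then all the roots of
$\Delta_L(t)$ are real and positive.
\end{corollary}
\begin{proof}
The diagram is connected, since otherwise $b_1(\Sigma_n(L))>0$. Let
$M$ be the Seifert matrix of $S$ in a basis adapted to the blocks. By
Theorem \ref{main}, each diagonal block $M_{BB}$ is symmetric. Its
value on a cycle $\sum c_ee$ is $\mp\frac12\sum c_e^2$ if $B$ has
sign $\pm$, so it is definite.

For $B\ne B'$, the matrices $M_{BB'}$ and $M_{B'B}$ both vanish,
unless $B$ and $B'$ lie on opposite sides of a common Seifert disc.
In that case one of the two vanishes, according to which block is in
front. The blocks and the cut vertices of $\Gamma$ form a tree. So
there are integers $l_B$ such that $M_{BB'}\neq0$, with $B\neq B'$,
implies $l_B-l_{B'}=1$.

Conjugate $t^{-1/2}M-t^{1/2}M^T$ by the block diagonal matrix with
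entries $t^{l_B/2}$, and put $z=t^{-1/2}-t^{1/2}$. The diagonal
blocks become $zM_{BB}$, and the others become those of the
intersection matrix $M-M^T$. By Theorem \ref{main}, on
$H_+\oplus H_-$ the result has the form
$$\left(\begin{matrix}-zP_+&X\\-X^T&zP_-\end{matrix}\right),$$
with $P_\pm$ symmetric and positive definite. Changing the sign of
the first row of blocks, we see that $t$ is a root of $\Delta_L$
exactly when
$$\det\left(z\left(\begin{matrix}P_+&0\\0&P_-\end{matrix}\right)-
\left(\begin{matrix}0&X\\X^T&0\end{matrix}\right)\right)=0.$$
The first matrix is positive definite and the second is symmetric, so
$z$ is real. Hence $t+t^{-1}=z^2+2\ge2$, and $t$ is real and
positive.
\end{proof}

\begin{corollary} \label{positive}
Let $n\ge6$.
\begin{itemize}
\item[(i)] If $K$ is a non-trivial positive knot, then $\Sigma_n(K)$
is not an L-space.
\item[(ii)] If $K$ is a fibred homogeneous knot and $\Sigma_n(K)$ is
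an L-space, then the group of $K$ is bi-orderable.
\end{itemize}
\end{corollary}
\begin{proof}
In (i) we have $H_+=H_1(S)\neq0$, and the intersection form is
unimodular. For (ii), a fibred knot whose Alexander polynomial has
only real positive roots has a bi-orderable group \cite{PR}.
\end{proof}

\noindent {\bf Examples:}
\begin{itemize}
\item[(i)] the alternating knot $8_{17}$ is amphichiral, and its
Conway polynomial is $1-z^2(z^2+1)^2$. Its Alexander polynomial has
no root on the unit circle, but it has four non-real roots. So
$\Sigma_n(8_{17})$ is not an L-space for any $n\ge6$;
\item[(ii)] let $L$ be the closure of a braid word in which every
generator occurs, and always with the same sign. If some generator
occurs at least three times, the Seifert graph has a triple edge,
which carries a surface of genus one. So $\Sigma_n(L)$ is not an
L-space for any $n\ge6$.
\end{itemize}

\textit{Remark.} The bound $n\ge6$ cannot be lowered, since the
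five-fold covering of the trefoil is the Poincar\'e sphere. The
method shows only that the coverings are not L-spaces; it does not
produce the left orders and taut foliations predicted by the L-space
conjecture. We make no claim about the converse of Theorem
\ref{main}, and the question of Issa and Turner is not settled here
for knots that are not homogeneous.

\end{document}
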